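\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ku}{\varkappa_{\mathrm u}}

\begin{document}

\title{Uniform property (T) and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 20F06, 22D55}
\keywords{Kazhdan property (T), uniform Kazhdan constant, small cancellation, commensurability}

\begin{abstract}
We construct a group whose Kazhdan constants are bounded away from zero over all finite generating sets, while those of a subgroup of index two are not. This answers a question of Lubotzky and Yao.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a normal subgroup of a group $\Gamma$, and let $X$ be a finite generating set of $\Lambda$. We say that a subset $Y\subset\Gamma$ \emph{$C$-captures} $X$ if, for some $g\in\Gamma$, every element of $gXg^{-1}$ is a product of at most $C$ elements of $Y^{\pm1}$.

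When $\Lambda=\Gamma$, the existence of one constant $C$ that serves all generating sets is property (U) of \cite{OS}. We need a selective version, in which the image of $Y$ in a finite quotient decides whether a bound is imposed. It is provided by the following theorem.

\begin{thm}\label{main}
Let $Q$ be a finite group, let $H_1,H_2,\dots$ be finitely generated torsion-free acylindrically hyperbolic groups, and let $\varphi_i\colon H_i\to Q$ be homomorphisms. There are a torsion-free group $\Gamma$, an epimorphism $\varphi\colon\Gamma\to Q$ whose kernel $\Lambda$ is infinite and has a finite generating set $X$, and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] For each $i$ there is a homomorphism $\iota_i\colon H_i\to\Gamma$ such that $\varphi\iota_i=\varphi_i$ and $\Lambda\le\iota_i(H_i)$.
\item[(b)] Let $Y\subset\Gamma$ be a finite set generating a non-abelian subgroup. If $\varphi(Y)$ is not conjugate into any of the subgroups $\varphi_i(H_i)$, then $Y$ $C$-captures $X$.
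\end{enumerate}
\end{thm}

Our application concerns Kazhdan constants. For a group $G$ with a finite generating set $Y$, put
$$
\varkappa(G,Y)=\inf_{\pi,\,\xi}\ \max_{y\in Y}\|\pi(y)\xi-\xi\|,
\qquad
\ku(G)=\inf_Y\varkappa(G,Y).
$$
Here $\pi$ runs over the unitary representations of $G$ without non-zero invariant vectors, and $\xi$ over their unit vectors. Thus $G$ is a Kazhdan group when $\varkappa(G,Y)>0$. It is \emph{uniformly Kazhdan} when $\ku(G)>0$.

The problem of comparing these two notions goes back to Lubotzky \cite{Lub}. Gelander and \.Zuk \cite{GZ} found the first Kazhdan groups with $\ku=0$, and Osin \cite{Osi02} added all infinite hyperbolic Kazhdan groups to the list. Infinite uniformly Kazhdan groups were constructed by Osin and Sonkin \cite{OS}; their examples are simple and have finite exponent. Recently Lubotzky and Yao \cite{LY} proved that $\ku$ vanishes for every infinite finitely generated linear group (see also \cite{GLY}). Their argument first applies to a subgroup of finite index, and a separate step transfers the conclusion to the whole group. They ask \cite[Section 1]{LY} whether this transfer is always possible: does $\ku(\Lambda)=0$ imply $\ku(\Gamma)=0$ when $\Lambda$ has finite index in $\Gamma$? The answer is negative.

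\begin{cor}\label{two}
There exists a torsion-free group $\Gamma$ with a subgroup $\Lambda$ of index $2$ such that $\ku(\Gamma)>0$ and $\ku(\Lambda)=0$. In particular, being uniformly Kazhdan is not a commensurability invariant.
\end{cor}

In this example the small Kazhdan constants of $\Lambda$ occur for generating pairs and are witnessed by the regular representation. In the opposite direction, it is elementary that a group with a uniformly Kazhdan subgroup of finite index is uniformly Kazhdan (Lemma \ref{kazh}). It turns out that, apart from invariance under conjugation, there is no other restriction.

\begin{cor}\label{all}
Let $Q$ be a finite group, and let $\mathcal F$ be a collection of subgroups of $Q$ closed under conjugation and under passing to larger subgroups. There are a torsion-free Kazhdan group $\Gamma$ and an epimorphism $\varphi\colon\Gamma\to Q$ such that, for $P\le Q$, the group $\varphi^{-1}(P)$ is uniformly Kazhdan if and only if $P\in\mathcal F$.
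\end{cor}

We prove Theorem \ref{main} by iterating the geometric small cancellation of Delzant and Gromov \cite{DG}, in the form developed by Coulon \cite{Cou14,Cou16}. Obtaining a uniform Kazhdan constant from relations of bounded length in pairs of elements is a technique of Osin and Sonkin \cite{OS}, and our relators are modelled on those of Ol'shanskii \cite{Ols}. Common quotients of infinitely many acylindrically hyperbolic groups were introduced by Minasyan and Osin \cite{MO19}, who used them to obtain groups that are not uniformly non-amenable (see also \cite{SS}). Our task is to carry out both constructions in one group. We arrange that the generating sets with small Kazhdan constants have small displacement in the initial hyperbolic space, while every set as in (b) has large displacement. The iteration then gives a uniform bound for all sets of the second kind.

The construction uses infinitely many relations, which leaves the following open.

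\begin{que}
Can the group $\Gamma$ in Corollary \ref{two} be finitely presented?
\end{que}

\section{The Delzant--Gromov construction}

Hyperbolicity is understood in the sense of Gromov's four-point inequality, and all actions are isometric. We write $|x-y|$ for distances and $(x,y)_z$ for Gromov products. Let $\delta_1$ be the universal constant of Theorem \ref{sc} below, and put $\delta=\delta_1+6$. By a \emph{space} we mean a geodesic $\delta$-hyperbolic metric space. The notation $O(\cdot)$ hides absolute constants only.

Let $G$ act on a space $Z$. The stable translation length of $g\in G$ is denoted by $\tau(g)$, and $g$ is \emph{loxodromic} if $\tau(g)>0$. For a finite set $U\subset G$ and points $x,y\in Z$, let
\begin{gather*}
\Fix(U,\ell)=\{x\in Z: |ux-x|\le\ell\text{ for all }u\in U\},\\
\|U\|=\inf\{\ell:\Fix(U,\ell)\neq\emptyset\},\\
S_\ell(x,y)=\{g\in G: |gx-x|\le\ell,\ |gy-y|\le\ell\}.
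\end{gather*}
We use five facts. The third is due to Breuillard and Fujiwara \cite[Theorem 1.4]{BF}; the others are standard (see \cite{CDP} or \cite[Section 2]{Cou14}).

\begin{enumerate}
\item[(H1)] Let $g\in S_\ell(x,y)$, and let $\gamma\colon[0,D]\to Z$ be a geodesic from $x$ to $y$. Then $g$ moves each point of $\gamma$ by at most $\ell+O(1)$. If $D\ge4\ell$, there is $t$ with $|t|\le\min\{\ell,\tau(g)+O(1)\}$ such that $|g\gamma(s)-\gamma(s+t)|=O(1)$ for $\ell\le s\le D-\ell$.

\item[(H2)] The two boundary points fixed by a loxodromic element are joined by a $(1,O(1))$-quasi-geodesic $\gamma\colon\mathbb R\to Z$, called an \emph{axis}. If $h$ fixes both of its ends, there is $t$ with $|t|\le\tau(h)+O(1)$ such that $|h\gamma(s)-\gamma(s+t)|=O(1)$ for all $s$. If the $O(1)$-neighborhoods of two axes $\gamma,\gamma'$ meet in a set of diameter greater than $D$, then $|\gamma(s)-\gamma'(\pm s+s_0)|=O(1)$ on an interval of length $D-O(1)$, for a suitable sign and a suitable $s_0$.

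\item[(H3)] Every finite non-empty set $U$ has an element $g\in U\cup U^2$ with $\tau(g)\ge\|U\|-O(1)$.

\item[(H4)] Let $M\ge1$, and let $(x_m)_{m\in\Z}$ satisfy $(x_{m-1},x_{m+1})_{x_m}\le M$. Assume that all the distances $|x_m-x_{m-1}|$ exceed a sufficiently large absolute multiple of $M$. Then
$$|x_k-x_i|\ge\sum_{i<m\le k}\bigl(|x_m-x_{m-1}|-O(M)\bigr)\qquad(i<k),$$
and the points $x_m$ lie, in their natural order, within $O(M)$ of any $(1,O(1))$-quasi-geodesic joining the two limit points of the sequence.

\item[(H5)] There is an absolute constant $\tau_0\ge1$ such that, if $\tau(g)\ge\tau_0$ and $|gp-p|\le B$, then $(g^{-i}p,g^jp)_p=O(B)$ for all $i,j>0$.
\end{enumerate}

Fix an absolute constant $L\ge100$ that exceeds the errors in (H1) and (H3) and is large enough for the following two consequences of (H1) and (H2) to hold.

\begin{enumerate}
\item[(C1)] Let $\ell\geq 1$, $|x-y|\ge20\ell$ and $g,h\in S_\ell(x,y)$. Let $x',y'$ be the points of $[x,y]$ at distance $10\ell$ from its ends. Then $[g,h]$ and its conjugates by $g$ and by $h$ belong to $S_L(x',y')$. So does $g$, if it is not loxodromic.

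\item[(C2)] Let $g,h$ fix both ends of an axis. Then $[g,h]$ moves every point of this axis by at most $L$. So does $g$, if it is not loxodromic.
\end{enumerate}

We call an action of a torsion-free group on a space \emph{$\theta$-tame} if, whenever $|x-y|\ge\theta$, the elements of $S_L(x,y)$ commute pairwise and the non-trivial ones are loxodromic. For a loxodromic element $g$, let $E(g)$ be the stabilizer of its pair of fixed points on the boundary.

\begin{lem}\label{tame}
Suppose that $G$ acts $\theta$-tamely on $Z$.
\begin{enumerate}
\item[(a)] If $g$ is loxodromic, then $E(g)$ is abelian and coincides with its own normalizer and with the centralizer of $g$. If $g,h$ are loxodromic and do not commute, then $E(g)\cap E(h)=1$.
\item[(b)] If $\ell\ge1$ and $|x-y|\ge\theta+20\ell$, then the elements of $S_\ell(x,y)$ commute pairwise and the non-trivial ones are loxodromic.
\item[(c)] If $0<\eta\le\min\{1,1/\theta\}$, then the action on the rescaled space $\eta Z$ is $(1+20L)$-tame.
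\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E^+\le E(g)$ be the subgroup fixing both points. By (C2) and tameness, the non-trivial elements of $E^+$ are loxodromic, and any two commutators of elements of $E^+$ commute. Also, an element all of whose positive powers are such commutators has bounded orbits, and so is trivial.

Let $u=[h,k]$ with $h,k\in E^+$, and let $f\in E^+$. Since $u$ commutes with $fuf^{-1}$, we have $[f,u]^n=[f,u^n]$ for all $n$, whence $[f,u]=1$. Thus $u$ is central in $E^+$. Then $u^n=[h^n,k]$ for all $n$, and $u=1$. So $E^+$ is abelian.

If some $h\in E(g)$ exchanged the two points, then $h^2$ would be a non-trivial, hence loxodromic, element of $E^+$. This is impossible, because $h$ commutes with $h^2$ and so fixes its attracting point. Therefore $E(g)=E^+$, and $E(h)=E(g)$ for every non-trivial $h\in E(g)$. The remaining assertions follow.

(b) Let $g,h\in S_\ell(x,y)$, and take $x',y'$ as in (C1), so that $|x'-y'|\ge\theta$. If $g$ is not loxodromic, then $g\in S_L(x',y')$ and $g=1$. Suppose that $u=[g,h]\ne1$. By (C1), $u$ is loxodromic and commutes with $gug^{-1}$ and $huh^{-1}$. Then $g$ and $h$ normalize $E(u)$, so they lie in this abelian group. This is a contradiction.

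(c) Apply (b) with $\ell=L/\eta$.
\end{proof}

\begin{lem}\label{acyl}
An acylindrical action of a torsion-free group on a space is $\theta$-tame for some $\theta$.
\end{lem}

\begin{proof}
By acylindricity, there are $D$ and $N\geq1$ such that $S_L(x',y')$ has at most $N$ elements whenever $|x'-y'|\ge D$. Let $|x-y|\ge D+20NL$ and $g,h\in S_L(x,y)$. We apply (C1) with $\ell=NL$ to $h$ and the powers $g^j$, $0\le j\le N$.

If $g$ is not loxodromic, all these powers lie in $S_L(x',y')$. So $g$ has finite order, and $g=1$. If $g$ is loxodromic, two of the commutators $[g^j,h]$ coincide. Then $h$ commutes with a non-trivial power of $g$, and $h\in E(g)$. The group $E(g)$ is virtually cyclic \cite[Lemma 6.5]{DGO} and torsion-free, hence cyclic.
\end{proof}

We now recall the small cancellation theorem. Let $G$ act on an $\varepsilon$-hyperbolic geodesic space $Z$. The \emph{cylinder} of a loxodromic element $r$ is a strongly quasi-convex subset at Hausdorff distance $O(\varepsilon)$ from an axis of $r$. It depends, equivariantly, only on the two fixed points of $r$.

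Given a conjugation-invariant set $\mathcal R$ of loxodromic elements and $\rho>0$, the \emph{cone-off} $\dot Z$ is obtained by attaching a hyperbolic cone of radius $\rho$ along the cylinder of each $r\in\mathcal R$. Distinct apices are at distance at least $2\rho$. A point of a cone at distance $t$ from its apex is within $\rho-t$ of $Z$. For $x,y\in Z$, we have $|x-y|_{\dot Z}\le|x-y|_Z$, and
\begin{equation}\label{sinh}
|x-y|_Z\le\pi\sinh\bigl(\tfrac12|x-y|_{\dot Z}\bigr)\quad\text{if }|x-y|_{\dot Z}<2\rho .
\end{equation}
These facts and the next theorem can be found in \cite[Sections 3--6]{Cou14} and \cite{Cou16}; see also \cite[Section 5]{DGO}. The action is not required to be proper or cocompact.

\begin{thm}[Delzant--Gromov, Coulon]\label{sc}
There are positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. In the above notation, suppose that $\varepsilon\le\delta_0$, that $\rho\ge\rho_0$, and that
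\begin{enumerate}
\item[(i)] $\tau(r)\ge10\pi\sinh\rho$ for all $r\in\mathcal R$;
\item[(ii)] the $5\varepsilon$-neighborhoods of the cylinders of any two distinct elements of $\mathcal R$ meet in a set of diameter at most $\Delta_0$.
\end{enumerate}
Let $K$ be the normal subgroup generated by $\mathcal R$. Then $\dot Z/K$ is a $\delta_1$-hyperbolic length space, and every non-trivial element of $K$ moves every point of $Z$ by at least $\rho/5$.
\end{thm}

From now on the following absolute constants are fixed:
\begin{gather*}
\ell_0=2L+\tau_0,\qquad R=20\ell_0,\qquad R_1=\pi\sinh R,\\
\rho=\max\{\rho_0,50R_1\},\qquad\theta=20R_1+10\ell_0 .
\end{gather*}
Let $G$ act on a space $Z$, and let $0<\lambda\le1/\theta$. We call $\mathcal R$ \emph{$\lambda$-admissible} if the hypotheses of Theorem \ref{sc} hold in $\lambda Z$ with $\varepsilon=\lambda\delta$, and the stabilizer of the cylinder of each $r\in\mathcal R$ is $\langle r\rangle$. The next lemma says that the quotient is again in our class, with the same constants.

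\begin{lem}\label{step}
Suppose that $G$ acts $\theta$-tamely on $Z$ and that $\mathcal R$ is $\lambda$-admissible. Then $\bar G=G/K$ acts on a space $Z'$, and there is an equivariant map $f\colon Z\to Z'$, such that the following hold.
\begin{enumerate}
\item[(a)] $|f(x)-f(y)|\le\lambda|x-y|+1$, and every point of $Z'$ is within $\rho+2$ of $f(Z)$.
\item[(b)] If $g\ne1$ moves some point of $Z$ by at most $\ell_0$, then its image in $\bar G$ is non-trivial.
\item[(c)] If $U\subset\bar G$ is finite, $1\in U$ and $\|U^m\|\le\ell_0$, then some finite set $\tilde U\subset G$ containing $1$ maps onto $U$ and satisfies $\|\tilde U^m\|\le R_1/\lambda$.
\item[(d)] $\bar G$ is torsion-free, and its action on $Z'$ is $\theta$-tame.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar Z$ be the quotient by $K$ of the cone-off of $\lambda Z$. Let $Z'$ be the graph with vertex set $\bar Z$ in which two distinct points at distance less than $1$ are joined by an edge of length $1$. As $\bar Z$ is a length space, the graph distance between vertices lies between their distance in $\bar Z$ and that distance plus $1$. Hence $Z'$ is a space. Let $f$ be the natural map. Assertions (a) and (b) are immediate.

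The stabilizer in $G$ of an apex lies in $K$. So a non-trivial element $\bar g\in\bar G$ moves the image of each apex by at least $2\rho$ in $\bar Z$. It therefore moves a point at distance $t$ from an apex by at least $2(\rho-t)$. Consequently,
\begin{equation}\label{near}
\text{if $\bar g\ne1$ moves $z\in Z'$ by at most $3\ell_0$, then $z$ is within $4\ell_0$ of $f(Z)$.}
\end{equation}
Call $x\in Z$ a \emph{base} for $z\in Z'$ if $|f(x)-z|\le4\ell_0$. Call $\bar g$ \emph{short at $x$} if it moves $f(x)$ by at most $R$. An element moving $z$ by at most $3\ell_0$ is short at every base for $z$.

By \eqref{sinh}, if $|f(x)-f(y)|\le R$, then $\lambda|x-ky|\le R_1$ for some $k\in K$. In particular, if $\bar g$ is short at $x$, it has a preimage $g_x\in G$ with $\lambda|g_xx-x|\le R_1$. Since $\rho/5>8R_1$, this is the only preimage $g$ with $\lambda|gx-x|\le4R_1$. Uniqueness has two consequences.
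\begin{enumerate}
\item[(L1)] If $\bar g$, $\bar h$ and $\bar g\bar h$ are short at $x$, then $(gh)_x=g_xh_x$.
\item[(L2)] If $\bar g$ is short at $x$ and at $y$, and $\lambda|x-y|\le R_1$, then $g_x=g_y$.
\end{enumerate}
We also need to continue these lifts along geodesics.
\begin{enumerate}
\item[(L3)] Let $U\subset\bar G$ be a finite set with a non-trivial element, let $z,z'\in\Fix(U,L)$, and let $x$ be a base for $z$. Then there is a base $y$ for $z'$ such that $g_x=g_y$ for all $\bar g\in U$.
\end{enumerate}
Indeed, choose points $z=z_0,\dots,z_N=z'$ on $[z,z']$ with consecutive distances at most $1$. They lie in $\Fix(U,2L)$ by (H1), so by \eqref{near} they have bases $x_0=x,x_1,\dots,x_N$. We have $|f(x_i)-f(x_{i+1})|\le R$. Replacing the $x_i$ successively by $K$-translates, we may assume that $\lambda|x_i-x_{i+1}|\le R_1$. Now (L2) applies.

To prove (c), we may assume that $U\ne\{1\}$. Take a base $x$ for a point of $\Fix(U^m,2\ell_0)$, and let $\tilde U=\{g_x:\bar g\in U\}$. By (L1), every element of $\tilde U^m$ has the form $g_x$ with $\bar g\in U^m$. So it moves $x$ by at most $R_1/\lambda$.

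We turn to (d). If $F\le\bar G$ is finite and non-trivial, then $\Fix(F,L)\ne\emptyset$ by (H3), and (L1) embeds $F$ in $G$. So $\bar G$ is torsion-free.

Let $|z-z'|\ge\theta$, and let $\bar g,\bar h\in S_L(z,z')$ be non-trivial. By (L3), there are bases $x,y$ for $z,z'$ and preimages $g,h\in S_\ell(x,y)$, where $\ell=R_1/\lambda$. By (a),
$$\lambda|x-y|\ge\theta-8\ell_0-1\ge1+20R_1,$$
so $|x-y|\ge\theta+20\ell$. Lemma \ref{tame}(b) shows that $g$ and $h$ commute and that $g$ is loxodromic. In particular, $\bar g$ and $\bar h$ commute.

Suppose that $\bar g$ is not loxodromic. By (H3), for every $m$ there is a point $z_m\in\Fix(\{1,\bar g,\dots,\bar g^m\},L)$. By (L3), applied to $\{\bar g\}$, there is a base $y_m$ for $z_m$ with $g_{y_m}=g$. By (L1), $g^m$ moves $y_m$ by at most $R_1/\lambda$. Hence $m\tau(g)\le R_1/\lambda$ for all $m$, a contradiction.
\end{proof}

The relations that we impose are supplied by the last lemma of this section. It is essential that the words in it do not depend on the group.

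\begin{lem}\label{words}
For every integer $d\ge1$ and every $B\ge1$, there are words $W_1,\dots,W_d$ in two letters and a number $0<\lambda\le1/\theta$ with the following property. Let $G$ act $\theta$-tamely on a space $Z$. Let $\mathcal P$ be a conjugation-invariant set of pairs $(a,b)$ of non-commuting elements with $\tau(a),\tau(b)\ge\tau_0$. Suppose that a point $p\in Z$ and elements $z_1,\dots,z_d\in G$ are assigned $G$-equivariantly to each pair, and that $a,b,z_1,\dots,z_d$ move $p$ by at most $B$. Then the set
$$\mathcal R=\{W_s(a,b)z_s^{-1}:(a,b)\in\mathcal P,\ 1\le s\le d\}$$
is $\lambda$-admissible.
\end{lem}

By Lemma \ref{tame}(a), a pair in $\mathcal P$ has trivial stabilizer under conjugation. So an equivariant assignment may be prescribed arbitrarily on one pair from each orbit.

\begin{proof}
Choose an odd integer $\sigma\ge\max\{400B,\ 4000\pi B\Delta_0^{-1}\sinh\rho\}$. Then choose an integer $n\ge d\sigma$ that exceeds a sufficiently large absolute multiple of $B$. Put $\lambda=\Delta_0/(200nB)$; for $n$ large we have $\lambda\le1/\theta$ and $\lambda\delta\le\delta_0$. Define
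$$
W_s(a,b)=c_1^{e_1}c_2^{e_2}\cdots c_\sigma^{e_\sigma},\qquad e_j=n+(s-1)\sigma+j,
$$
where $c_j=a$ for odd $j$ and $c_j=b$ for even $j$. Note that $n<e_j\le2n$, and that the value of $e_j$ determines both $s$ and $j$.

\smallskip
\emph{Step 1: the axis of a relator.} Fix $r=W_s(a,b)z^{-1}$, where $z=z_s$. Let $w_j=c_1^{e_1}\cdots c_j^{e_j}$ and $w_0=1$. For $i\in\Z$, put
\begin{align*}
x_{i\sigma+j}&=r^iw_jp &&(0\le j<\sigma),\\
v_{i\sigma+j}&=r^iw_{j-1}c_jw_{j-1}^{-1}r^{-i},\qquad u_{i\sigma+j}=v_{i\sigma+j}^{\,e_j} &&(1\le j\le\sigma).
\end{align*}
We call the indices divisible by $\sigma$ \emph{seams}. The point $x_m$ equals $u_mx_{m-1}$ if $m$ is not a seam, and is within $B$ of $u_mx_{m-1}$ otherwise. Hence $n-B\le|x_m-x_{m-1}|\le3nB$, and $v_m$ moves every point of $[x_{m-1},x_m]$ by $O(B)$.

We claim that $(x_{m-1},x_{m+1})_{x_m}=O(B)$. If this product exceeds a large absolute multiple of $B$, then $v_m$ and $v_{m+1}$ commute by Lemma \ref{tame}(b). If $m$ is not a seam, this is impossible, since $(v_m,v_{m+1})$ is conjugate to $(a,b)$ or to $(b,a)$. If $m$ is a seam, we may assume that $m=0$. Then
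$$x_{-1}=za^{-e_\sigma}p,\quad x_0=p,\quad x_1=a^{e_1}p,\quad v_0=zaz^{-1},\quad v_1=a.$$
By Lemma \ref{tame}(a), $z$ commutes with $a$. So $x_{-1}$ is within $B$ of $a^{-e_\sigma}p$, and the claim follows from (H5).

By (H4), $r$ is loxodromic and $\tau(r)\ge\sigma n/2$. The choice of $\sigma$ gives condition (i) of Theorem \ref{sc} in $\lambda Z$. Moreover, $r$ has an axis $\gamma$ with parameters $t_m$ such that $|x_m-\gamma(t_m)|=O(B)$. Thus
$$n/2\le t_m-t_{m-1}\le4nB,$$
and $v_m$ moves every point of $\gamma([t_{m-1},t_m])$ by $O(B)$.

Put $E_m=E(v_m)$. If $m$ is not a seam, then $E_m\cap E_{m+1}=1$. If neither $m-1$ nor $m$ is a seam, then $v_{m+1}=u_mv_{m-1}u_m^{-1}$. In that case Lemma \ref{tame}(a) shows that
\begin{equation}\label{unique}
\text{$u_m$ is the only element of $E_m$ that conjugates $E_{m-1}$ to $E_{m+1}$.}
\end{equation}

\smallskip
\emph{Step 2: overlaps.} Let $r'$ be the relator associated with $(a',b')\in\mathcal P$ and $s'$, and use primes for the corresponding objects. Suppose that condition (ii) fails for the cylinders of $r$ and $r'$; that is, their neighborhoods meet in a set of diameter greater than $200nB$ in $Z$. We show that
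\begin{equation}\label{same}
r'=r\quad\text{and}\quad(a',b')=r^k(a,b)r^{-k}\ \text{ for some }k\in\Z .
\end{equation}

By (H2), we may reparametrize $\gamma'$, possibly reversing it, so that $\gamma$ and $\gamma'$ are $O(1)$-close on an interval of length $150nB$. The parameters of distinct seams differ by at least $\sigma n/2\ge200nB$. So there is a subinterval $J$ of length $50nB$ whose interior contains no seam of either axis.

By Lemma \ref{tame}(b), there is $M=O(B)$ with the following property. If $[t_{m-1},t_m]$ and the primed interval with index $m'$ share a subinterval of $J$ of length $M$, then $E_m=E'_{m'}$. We may assume that $n>8M$. Consecutive groups $E_m$ are distinct along $J$, and so are consecutive groups $E'_{m'}$. Therefore every $t_m\in J$ at distance at least $M$ from the ends of $J$ is within $M$ of some $t'_{m'}$, and conversely. Since all gaps exceed $4M$, consecutive points correspond to consecutive points.

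It follows that there are five consecutive unprimed intervals, with indices $m-1,\dots,m+3$, which correspond to five consecutive primed intervals, in the same or in the opposite order. Corresponding intervals have the same group $E$, and none of their endpoints is a seam. By \eqref{unique}, the elements $u_m,u_{m+1},u_{m+2}$ equal the corresponding primed elements in the first case, and their inverses in the second.

Let $e$ be the exponent of the interval with index $m$, and let $e'$ be the exponent of the corresponding primed interval, whose index we denote by $m'$. As $v_{m+2}$ is conjugate to $v_m$, we have $\tau(u_{m+2})/\tau(u_m)=(e+2)/e$. Computed from the primed side, this ratio is $(e'+2)/e'$ in the first case and $(e'-2)/e'$ in the second. So the order is the same and $e=e'$. Hence $s=s'$, and $m=i\sigma+j$, $m'=i'\sigma+j$ for the same $j$. Roots are unique in the torsion-free abelian groups $E_m$ and $E_{m+1}$, so $v_m=v'_{m'}$ and $v_{m+1}=v'_{m'+1}$.

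Regard $w_j$ as a word in two letters. The map sending a pair $(g,h)$ to its conjugate by $w_j(g,h)$ is injective, because $w_j$ takes the same value on the conjugate pair. We have just shown that this map sends $r^i(a,b)r^{-i}$ and $r'^{\,i'}(a',b')r'^{-i'}$ to the same pair. So these two pairs are equal. By equivariance, their $s$-th relators are $r$ and $r'$, respectively. This proves \eqref{same}, and with it condition (ii).

Finally, suppose that $g$ stabilizes the cylinder of $r$. Apply \eqref{same} to the relator $grg^{-1}$, which is associated with $g(a,b)g^{-1}$. We obtain $r^{-k}g\in E(a)\cap E(b)=1$ for some $k$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We construct a sequence of quotients $G_0\to G_1\to\cdots$, with $G_k$ acting $\theta$-tamely on a space $Z_k$. The first quotient ensures (a), and the later ones ensure (b).

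\smallskip
\emph{Step 1: the initial action.} Let $F$ be a free group with a finite basis $X_0$ and an epimorphism onto $Q$. Put
$$G_0=F*H_1*H_2*\cdots .$$
Let $\varphi\colon G_0\to Q$ extend this epimorphism and all the $\varphi_i$, and let $N_0$ be its kernel. Choose a set $T\subset F$ that contains $1$ and maps bijectively onto $Q$. For $i\ge1$, choose finite generating sets $X_i$ of $H_i$ and $X_i'$ of $K_i=\ker\varphi_i$. For $i\ge0$, let $S_i$ consist of the elements of $N_0$ of the form $txt'^{-1}$ with $t,t'\in T$ and $x\in X_i$, together with $X'_i$ when $i\ge1$. The sets $S_i$ are finite, and by Schreier's lemma their union generates $N_0$.

By \cite[Theorems 1.1 and 1.2]{Osi16}, $H_i$ acts acylindrically on one of its Cayley graphs, which is hyperbolic, and it contains two independent loxodromic elements $a_i,b_i$. Passing to powers, we may assume that $a_i,b_i\in K_i$. Let $V_i$ be this graph rescaled by a small factor, and let $p_i$ be its base vertex. If the factor is small enough, then the following hold.
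\begin{itemize}
\item $V_i$ is a space, and the action is $(1+20L)$-tame (Lemmas \ref{acyl} and \ref{tame}(c)).
\item Every point of $V_i$ is within $1$ of $H_ip_i$, and $X_i\cup X_i'$ moves $p_i$ by at most $1$.
\item There are at least $|S_{i-1}\cup S_i\cup S_{i+1}|$ pairs $(a_i^k,b_i^l)$, with distinct positive $k$, whose entries have translation length in $[\tau_0,2\tau_0]$ and move $p_i$ by at most $2\tau_0+1$.
\end{itemize}
The last item holds because $|a_i^kp_i-p_i|-k\tau(a_i)$ is bounded in $k$, and likewise for $b_i$. We call the pairs in it \emph{special}. The entries of a special pair do not commute. Distinct special pairs are not conjugate in $G_0$: their first entries have different translation lengths or lie in different free factors.

Let $Z_0$ be the following tree of spaces. Take a copy $gV_i$ of $V_i$ for each coset $gH_i$, and take a vertex for each $g\in G_0$. Join the vertex $g$ to $gp_i$ for $i\ge1$, and to the vertex $gx$ for $x\in X_0$, by segments of length $3\ell_0$. Every cycle lies in a single copy, so $Z_0$ is a space. Let $o_0$ be the vertex $1$. Every point of $Z_0$ is within $3\ell_0+1$ of $G_0o_0$.

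Collapsing the copies gives a tree with trivial edge stabilizers and edges of length $3\ell_0$. So a non-trivial element that moves $x\in Z_0$ by $\ell\le2\ell_0$ stabilizes exactly one copy, and $x$ is within $\ell/2$ of that copy. Distinct copies are at least $6\ell_0$ apart. This has two consequences. First,
\begin{equation}\label{factor}
\text{a finite set $U\subset G_0$ with $\|U\|\le\ell_0$ is conjugate into some $H_i$.}
\end{equation}
Second, the non-trivial elements of $S_L(x,y)$ all stabilize one copy. They move the projections of $x$ and $y$ to this copy by at most $L$, and these projections are at distance at least $|x-y|-L$. Hence the action on $Z_0$ is $(1+21L)$-tame, and therefore $\theta$-tame.

\smallskip
\emph{Step 2: the first quotient.} To each special pair in $K_i$ assign the point $p_i$ and an element $z_1\in S_{i-1}\cup S_i\cup S_{i+1}$, in such a way that every element of this union is used. These elements move $p_i$ by an amount bounded independently of $i$. Extend the assignment equivariantly to the conjugates of special pairs. Lemma \ref{words} with $d=1$ gives a $\lambda_0$-admissible set for some $\lambda_0$, and Lemma \ref{step} gives a quotient $G_1$ acting on a space $Z_1$.

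All relators lie in $N_0$, so $\varphi$ factors through $G_1$. Let $N_1$ be the image of $N_0$. The image of $K_i$ in $G_1$ contains the images of $S_{i-1}$, $S_i$ and $S_{i+1}$. Since $X_i'\subset S_i$, all the groups $K_i$ have the same image. This image contains the image of every $S_j$, so it equals $N_1$. In particular, $N_1$ has a finite generating set $X=\{x_1,\dots,x_d\}$. We keep the same notation for the images of $X$ in further quotients.

\smallskip
\emph{Step 3: the induction.} Let $o_1$ be the image of $o_0$ in $Z_1$. Choose $c\ge2\rho+6$ such that $X$ moves $o_1$ by at most $c$ and every point of $Z_1$ is within $c$ of $G_1o_1$. Put
$$q=|Q|,\qquad B_1=(4q+2)(\ell_0+1),\qquad B=\max\{B_1,3c\}.$$
Let $W_1,\dots,W_d$ and $\lambda$ be given by Lemma \ref{words} for $d$ and $B$. They are the same at all later stages.

Suppose that $k\geq1$ and that we have $G_k$, the image $N_k$ of $N_1$, a $\theta$-tame action on $Z_k$, and a point $o_k$ with the two properties stated for $o_1$. Let $\mathcal P_k$ consist of all pairs $(a,b)$ of non-commuting elements of $N_k$ such that $\tau(a),\tau(b)\ge\tau_0$ and $\Fix(\{a,b\},B_1)\ne\emptyset$. For one pair in each orbit, choose $p\in\Fix(\{a,b\},B_1)$ and $g\in G_k$ with $|p-go_k|\le c$, and put $z_s=gx_sg^{-1}$. These elements move $p$ by at most $3c$.

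Lemmas \ref{words} and \ref{step} now give $G_{k+1}$ and $Z_{k+1}$. The relators lie in $N_k$. Since $\lambda c+\rho+3\le c$, Lemma \ref{step}(a) shows that $o_{k+1}=f(o_k)$ again has the two required properties. By construction, for each $(a,b)\in\mathcal P_k$ there is $g$ such that
\begin{equation}\label{rel}
gx_sg^{-1}=W_s(a,b)\ \text{ in }G_{k+1}\qquad(1\le s\le d).
\end{equation}

Let $\Gamma$ be the direct limit of the groups $G_k$, and let $\Lambda$ be the image of $N_1$. Then $\Gamma$ is torsion-free, $\varphi$ identifies $\Gamma/\Lambda$ with $Q$, and (a) holds by Step 2. A non-trivial element of $X_1'$ moves a point of $Z_0$ by at most $\ell_0$. By Lemma \ref{step}(a),(b) and induction, its image in each $G_k$ is non-trivial and moves a point of $Z_k$ by at most $\ell_0$. So $\Lambda$ is non-trivial, and hence infinite.

\smallskip
\emph{Step 4: proof of \textup{(b)}.} We may assume that $1\in Y$. By a \emph{lift} of $Y$ to $G_k$ we mean a finite subset of $G_k$ that contains $1$ and maps onto $Y$. If $U$ is a lift to $G_k$, its image in $G_{k+1}$ has displacement at most $\|U\|/2+1$, by Lemma \ref{step}(a). So there is a least $k$ for which $Y$ has a lift $U\subset G_k$ with $\|U\|\le\ell_0$. By \eqref{factor} and the hypothesis on $\varphi(Y)$, we have $k\ge1$.

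Let $\lambda_*=\min\{\lambda_0,\lambda\}$, and fix an even integer $m>2R_1/\lambda_*$, independent of $Y$. We claim that $\|U^m\|>\ell_0$. Otherwise Lemma \ref{step}(c) gives a lift $\tilde U\subset G_{k-1}$ with $\|\tilde U^m\|\le R_1/\lambda_*$. The minimality of $k$ implies $\|\tilde U\|>\ell_0$. So by (H3) there is $g\in\tilde U^2$ with $\tau(g)\ge1$. Then $g^{m/2}\in\tilde U^m$ moves every point by at least $m/2>R_1/\lambda_*$, which is a contradiction.

Let $j$ be least with $\|U^j\|>\ell_0$. Then $2\le j\le m$, and there is a point $p\in\Fix(U^{j-1},\ell_0+1)$. By (H3), there is $a_0\in U^{2j}$ with $\tau(a_0)\ge\tau_0$. Since $2j\le4(j-1)$, it moves $p$ by at most $4(\ell_0+1)$. Put $a=a_0^q\in N_k$.

The set $U$ generates a non-abelian group, so some $y\in U$ lies outside $E(a)$. By Lemma \ref{tame}(a), the element $b=yay^{-1}$ does not commute with $a$. Both $a$ and $b$ move $p$ by at most $B_1$, so $(a,b)\in\mathcal P_k$. Each of them is a product of at most $2mq+2$ elements of $U^{\pm1}$. By \eqref{rel}, the set $Y$ $C$-captures $X$ for
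$$C=(2mq+2)\max_s|W_s|,$$
where $|W_s|$ is the length of the word $W_s$.
\end{proof}

The corollaries require two more lemmas. The first is a routine estimate.

\begin{lem}\label{kazh}
Let $H$ be a Kazhdan subgroup of index at most $q$ in a group $G$. Let $X$ and $Y$ be finite generating sets of $H$ and $G$. If every element of $X$ has length at most $C$ with respect to $Y$, then
$$\varkappa(G,Y)\ge\bigl(q+C/\varkappa(H,X)\bigr)^{-1}.$$
In particular, $\ku(H)>0$ implies $\ku(G)>0$.
\end{lem}

\begin{proof}
Let $\pi$ be a unitary representation of $G$ without non-zero invariant vectors. Let $\xi$ be a unit vector, and put $\varepsilon=\max_{y\in Y}\|\pi(y)\xi-\xi\|$. Let $\xi_0$ be the projection of $\xi$ to the space of $H$-invariant vectors. The elements of $X$ move $\xi-\xi_0$ by at most $C\varepsilon$, so $\|\xi-\xi_0\|\le C\varepsilon/\varkappa(H,X)$.

Each left coset of $H$ has a representative $g$ of length less than $q$, and then $\|\pi(g)\xi_0-\xi\|\le\|\xi_0-\xi\|+q\varepsilon$. The average of the vectors $\pi(g)\xi_0$ over these representatives is $G$-invariant, hence zero. Thus $1\le C\varepsilon/\varkappa(H,X)+q\varepsilon$.

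For the last assertion, note that by Schreier's lemma $H$ is generated by its elements of length at most $2q-1$ with respect to $Y$.
\end{proof}

The second lemma provides the generating sets with small Kazhdan constants. It uses approximation of an amenable group, as in \cite{OsiW}.

\begin{lem}\label{folner}
For every finite group $P$ there are torsion-free acylindrically hyperbolic groups $B_n$, $n\ge1$, with epimorphisms onto $P$ and finite generating sets $Y_n$, having the following property. For every $\varepsilon>0$ and all large $n$, the regular representation of any quotient of $B_n$ contains a unit vector moved by at most $\varepsilon$ by $Y_n$. If $P=1$, we can take $|Y_n|=2$.
\end{lem}

\begin{proof}
Write $P=F/N$ with $F$ free of finite rank, taking $F=1$ if $P=1$. The group $M=F/[N,N]$ is virtually abelian, maps onto $P$, and is torsion-free \cite{Hig}. Let $D_n=\Z^{n+1}\wr M$, and let $a_0,\dots,a_n$ be the standard basis of the copy of $\Z^{n+1}$ at the identity of $M$. Consider the HNN extension
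$$
B_n=\langle D_n,t\mid txt^{-1}=x\ (x\in M),\ \ ta_it^{-1}=a_{i+1}\ (0\le i<n)\rangle .
$$
It is torsion-free. It is generated by the set $Y_n$ consisting of $a_0$, $t$ and a fixed finite generating set of $M$.

The group $B_n$ maps onto the amenable group $W=\Z\wr(M\times\Z)$, and hence onto $P$. Here $t$ goes to the generator of the second factor of $M\times\Z$, and $a_i$ goes to the lamp at $(1,i)$. This map is injective on $D_n$, and every relation of $W$ holds in $B_n$ for all large $n$.

Let $A=\langle M,a_0,\dots,a_{n-1}\rangle$ be the first associated subgroup, and let $g=a_nt^{n+1}$. In $W$, the elements of $A$ have their lamps in $M\times[0,n-1]$. An element of $gAg^{-1}$ with component $x\ne1$ in $M$ has a non-zero lamp at $(1,n)$. An element of $gAg^{-1}$ with trivial component in $M$ has its lamps in $M\times[n+1,2n]$. So $A\cap gAg^{-1}=1$. Both associated subgroups are proper in $D_n$, and an HNN extension with these two properties is acylindrically hyperbolic \cite[Corollary 2.3]{MO15}.

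Choose a finite non-empty set $\Phi\subset W$ with $|y\Phi\,\triangle\,\Phi|\le\varepsilon^2|\Phi|$ for each generator $y$, and represent its elements by words. For large $n$, the finitely many equalities $yw=w'$ between these words that hold in $W$ also hold in $B_n$. Given a quotient of such a $B_n$, let $\mu$ be the image in it of the uniform probability measure on the chosen words. Then
$$\|y\sqrt\mu-\sqrt\mu\|_2^2\le\|y\mu-\mu\|_1\le\varepsilon^2\qquad(y\in Y_n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollaries \ref{two} and \ref{all}]
We begin with Corollary \ref{all}. If $\mathcal F$ contains the trivial subgroup, replace $Q$ by $Q\times\Z/2$ and $\mathcal F$ by $\{P\times\Z/2:P\in\mathcal F\}$, and compose with the projection to $Q$ at the end. So we may assume that the trivial subgroup is not in $\mathcal F$.

Let $H_1$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. It is a non-elementary hyperbolic Kazhdan group \cite{BHV}. Let $\varphi_1$ be trivial. Let $H_2,H_3,\dots$ list the groups $B_n$ of Lemma \ref{folner}, for all $n$ and all subgroups $P\le Q$ outside $\mathcal F$, with their epimorphisms onto $P$. Theorem \ref{main} gives $\Gamma$, $\Lambda$, $X$ and $C$. By (a), $\Lambda$ is a quotient of $H_1$. Hence $\Lambda$ and $\Gamma$ are Kazhdan groups.

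Suppose that $P\notin\mathcal F$. By (a), the infinite group $\varphi^{-1}(P)$ is a quotient of every $B_n$ associated with $P$. Its regular representation has no non-zero invariant vectors, so Lemma \ref{folner} gives $\ku(\varphi^{-1}(P))=0$.

Suppose that $P\in\mathcal F$, and let $Y$ be a finite generating set of $\varphi^{-1}(P)$. This group is infinite and Kazhdan, hence non-abelian. The set $\varphi(Y)$ generates $P$, and no $\varphi_i(H_i)$ belongs to $\mathcal F$. So $\varphi(Y)$ is not conjugate into any $\varphi_i(H_i)$. By (b), there is $g\in\Gamma$ such that all elements of $gXg^{-1}$ have length at most $C$ with respect to $Y$. Conjugation by $g$ is an automorphism of $\Lambda$, so $\varkappa(\Lambda,gXg^{-1})=\varkappa(\Lambda,X)$. Lemma \ref{kazh} yields
$$\varkappa(\varphi^{-1}(P),Y)\ge\bigl(|Q|+C/\varkappa(\Lambda,X)\bigr)^{-1},$$
and the right-hand side does not depend on $Y$.

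Corollary \ref{two} is the case $Q=\Z/2$, $\mathcal F=\{Q\}$. There the sets $Y_n$ have two elements.
\end{proof}

\end{document}
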